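\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Algs}{\mathrm{Alg}_{\mathrm{s}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\To}{\Rightarrow}
\newcommand{\two}{\mathbf{2}}
\newcommand{\mm}{\mathsf{m}}
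\newcommand{\uu}{\mathsf{u}}

\title{Relative coherence for algebras, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a structure on categories, described by a Lawvere 2-theory, one often wants to turn some of its structural isomorphisms into identities. Mimram showed that this preserves the theory up to local equivalence exactly when those isomorphisms generate a rigid subtheory, and conjectured that the algebras can then be strictified, in a universal way. We prove these conjectures and their converses. They follow from a criterion which needs no rigidity hypothesis: an algebra can be strictified if and only if the loops generated by the chosen isomorphisms act trivially on it. We then show that the restriction to discrete arities cannot be lifted. For every non-discrete category~$J$, one operation of arity~$J$ and one equation between constants are enough to make strictification fail. In particular, there is a finitary 2-monad on $\Cat$ itself with a pseudoalgebra which is not equivalent to any strict algebra, and the validity of the coherence theorem is undecidable for finitely presented 2-monads on~$\Cat$.
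\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coherence and strictification}
Mac Lane's theorem on monoidal categories~\cite{Mac63} has a syntactic side, which says that formal diagrams of associators and unitors commute, and a semantic side, which says that a monoidal category may be replaced by an equivalent strict one. For most other structures, only part of the structure can be treated in this way. In a symmetric monoidal category, the associator and the unitors can be made into identities, while the symmetry in general cannot: the automorphism $\gamma_{a,a}$ of $a\otimes a$ may be non-trivial, and no equivalence will change that. It is natural to ask whether such automorphisms are always the only obstruction. We show here that they are when the operations take tuples of objects as input, and that they are not when operations may take diagrams of any other given shape.

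\subsection{Relative coherence for Lawvere theories}
We work in the framework of Mimram~\cite{Mim25}. A structure is described by a Lawvere 2-theory~$\T$, and the isomorphisms to be strictified form a set $W$ of 2-cells, which generates a subtheory~$\W$. Turning them into identities yields a theory $\T/W$. The central theorem of~\cite{Mim25} states that $\T\to\T/W$ is a local equivalence if and only if $\W$ is \emph{2-rigid}, meaning that its parallel 2-cells are equal, and rewriting techniques are developed there in order to establish 2-rigidity. The consequences for algebras are left as conjectures~\cite[Section~4.2]{Mim25}: when $\W$ is 2-rigid,
\begin{enumerate}
\item[(C3)] each $\T$-algebra should be equivalent to some $\T/W$-algebra,
\item[(C4)] the 2-functor from $\T/W$-algebras to $\T$-algebras should have a left adjoint, whose unit consists of equivalences.
\end{enumerate}
The converse implications are raised there as a question.

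Our first result applies to an arbitrary set~$W$, and to each algebra separately. The left adjoint always exists, and its unit at an algebra $A$ is, up to equivalence, the quotient of $A$ which kills the action of the endomorphisms of~$\W$. In particular, \emph{$A$ is equivalent to a $\T/W$-algebra if and only if these endomorphisms act on $A$ as identities} (Theorem~\ref{thm:criterion}). It follows that 2-rigidity, (C3) and (C4) are all equivalent (Theorem~\ref{thm:conjectures}).

Condition (C4) needs a word of explanation. As in the classical case of monoidal categories, the morphisms of $\T/W$-algebras are taken to be the strict ones. If pseudomorphisms are used on both sides, as the notation of~\cite{Mim25} suggests, the statement holds with a left \emph{bi}adjoint, since the 2-functor is then a biequivalence. With a strict adjoint it is false, already for monoidal categories (Example~\ref{ex:monoidal}).

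\subsection{Coherence for more general arities}
One would like to have the same theorem for all finitary structures on categories. These are described by finitary 2-monads on~$\Cat$, or equivalently by the enriched Lawvere theories of Power~\cite{Pow99}, in which an operation is a functor $[J,A]\to A$ for some finitely presentable category~$J$. We show that this is impossible. For instance, consider the structure on a category $A$ which consists of
\begin{equation}
\label{eq:example}
\text{two arrows }\sigma,\tau:a\to b
\quad\text{and a functor }K:[\two,A]\to A
\quad\text{such that }K\sigma=K\tau,
\end{equation}
where $\two$ is the arrow category. Weakening the equation to an isomorphism $\theta:K\sigma\to K\tau$ does not change free algebras up to equivalence, because $\sigma$ and $\tau$ are distinct in those. However, in a particular algebra it may happen that $\sigma=\tau$, and $\theta$ is then an automorphism which cannot be removed. We turn this observation into a non-strictifiable pseudoalgebra with one object and two morphisms (Theorem~\ref{thm:counterexample}). The construction works with $\two$ replaced by a category $J$ if and only if $J$ is not discrete (Theorem~\ref{thm:arities}), and it can encode the word problem for groups (Theorem~\ref{thm:undecidable}).

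\subsection{Other approaches to coherence}
The closest positive result is the theorem of Power~\cite{Pow89}: if a 2-monad on $\Cat$ preserves bijective-on-objects functors, then each of its pseudoalgebras is equivalent to a strict algebra. Lack~\cite{Lac02} added the universal property. Gould~\cite{Gou06,Gou10} proved statements of the form (C3) and (C4) for weakenings of operads, and Corner and Gurski~\cite{CG26} apply the theorem of Power and Lack to operads with general groups of equivariance. The first step of our construction (Section~\ref{sec:free}) is Power's, and the mere existence of the left adjoint is a consequence of general results~\cite{BKP89}. The implication from 2-rigidity to (C3) could also be derived from Power's theorem, by way of Lemma~\ref{lem:transfer} below. We argue directly, since this also describes the unit in the non-rigid case. Related results for simplicial theories are due to Schwede~\cite{Sch01}, Badzioch~\cite{Bad02}, and Caviglia and Guti\'errez~\cite{CG18}.

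On the negative side, Lack~\cite[Example~3.1]{Lac02} gave a 2-monad with a non-strictifiable pseudoalgebra, and Shulman~\cite{Shu12} gave a finitary one on a locally finitely presentable 2-category, namely that of $\Cat$-enriched 2-graphs. His argument rests on the existence of Gray-categories which are not equivalent to strict 3-categories. We are not aware of an earlier example on $\Cat$.

\subsection{Contents of the paper}
Section~\ref{sec:prelim} recalls quotients and algebras. In Section~\ref{sec:strict}, we prove the criterion, deduce the conjectures, and give a formulation in terms of critical pairs. In Section~\ref{sec:morphisms}, we show that a morphism of theories is a local equivalence exactly when it induces a biequivalence on algebras (Theorem~\ref{thm:morphisms}). This was asserted by Yanofsky~\cite[Proposition~7]{Yan01}, with a proof in which a gap is identified in~\cite[Section~4.2]{Mim25}. We also examine there the stricter readings of these statements. Section~\ref{sec:arities} deals with non-discrete arities, and depends only on Theorem~\ref{thm:quotient}. Theories and algebras are small, and we use the axiom of choice.

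\section{Quotients of categories and theories}
\label{sec:prelim}

\subsection{Quotients of categories}
Let $C$ be a category and $V$ a subgroupoid containing all its objects. A functor out of $C$ is \emph{$V$-strict} when it sends the morphisms of $V$ to identities, and we write $q:C\to C/V$ for the universal such functor. A \emph{loop} of $V$ is an endomorphism in~$V$, and $V$ is \emph{rigid} when all its loops are identities. The following summarizes what we need from~\cite[Section~2.1]{Mim25}.

\begin{theorem}[Mimram]
\label{thm:quotient}
The functor $q$ is full and surjective on objects. It identifies two objects exactly when they are connected in~$V$. It identifies two parallel morphisms exactly when they are related by the smallest congruence which relates each loop of $V$ to an identity. In particular, $q$ is an equivalence if and only if $V$ is rigid.
\end{theorem}

\noindent
Operations of several variables descend to quotients, thanks to the next lemma.

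\begin{lemma}
\label{lem:products}
For every category $E$, precomposition with $q$ identifies $[C/V,E]$ with the full subcategory of $[C,E]$ on the $V$-strict functors. Moreover, the canonical functor $(C\times C')/(V\times V')\to C/V\times C'/V'$ is an isomorphism.
\end{lemma}
\begin{proof}
A natural transformation between $V$-strict functors has, by naturality, equal components at objects connected in~$V$. It is thus a $V$-strict functor $C\to[\two,E]$, and descends uniquely. This proves the first claim. A functor $C\times C'\to E$ is $(V\times V')$-strict when it is strict in each variable. By the first claim, such functors correspond to $V$-strict functors $C\to[C'/V',E]$, and therefore to functors $C/V\times C'/V'\to E$.
\end{proof}

\subsection{Theories and their algebras}
A \emph{theory}, or Lawvere 2-theory, is a 2-category $\T$ with the natural numbers as objects, equipped with projections $x_1,\dots,x_n:n\to1$ which induce isomorphisms of categories $\T(m,n)\cong\T(m,1)^n$. Morphisms of theories are 2-functors which are the identity on objects and preserve the projections. In~\cite{Mim25} all 2-cells are invertible, but we will not need this assumption. We write $\T_0$ for the ordinary Lawvere theory obtained by forgetting the 2-cells.

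An \emph{algebra} is a 2-functor $\T\to\Cat$ which strictly preserves products. It consists of a category~$A$, a functor $A_f:A^n\to A$ for each $f:n\to1$, and a natural transformation $A_\alpha$, with components $A_{\alpha,\vec a}$, for each $\alpha:f\To g:n\to 1$. The set $\ob A$ is then a model of~$\T_0$.

\begin{definition}
A \emph{pseudomorphism} $(F,\phi):A\to B$ is a functor $F$ together with isomorphisms $\phi_{f,\vec a}:B_f(F\vec a)\to F(A_f\vec a)$, natural in $\vec a$, such that
\begin{enumerate}[label=(P\arabic*)]
\item $\phi_{x_i,\vec a}$ is an identity,
\item $\phi_{f\circ\langle g_1,\dots,g_k\rangle,\vec a}=\phi_{f,(A_{g_1}\vec a,\dots,A_{g_k}\vec a)}\circ B_f(\phi_{g_1,\vec a},\dots,\phi_{g_k,\vec a})$,
\item $F(A_{\alpha,\vec a})\circ\phi_{f,\vec a}=\phi_{g,\vec a}\circ B_{\alpha,F\vec a}$ for every $\alpha:f\To g$.
\end{enumerate}
It is \emph{strict} when $\phi$ consists of identities. A \emph{2-cell} $(F,\phi)\To(G,\psi)$ is a natural transformation $\mu:F\To G$ such that $\mu_{A_f\vec a}\circ\phi_{f,\vec a}=\psi_{f,\vec a}\circ B_f(\mu_{\vec a})$.
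\end{definition}

\noindent
We write $\Alg(\T)$ for the resulting 2-category, and $\Algs(\T)$ for the one with strict morphisms only. We use two standard facts. A pseudomorphism structure can be transported along an isomorphism of functors. A pseudomorphism is an equivalence (resp.\ an isomorphism) in $\Alg(\T)$ as soon as its underlying functor is one in $\Cat$, see~\cite{Kel74}. By a \emph{biequivalence} we mean a 2-functor which is an equivalence on hom-categories and is surjective on objects up to equivalence.

\subsection{Quotients of theories}
Let $W$ be a set of invertible 2-cells of~$\T$. We write $\W$ for the smallest set of 2-cells which contains $W$ and the identities, and is closed under inverses, both compositions and tupling. A \emph{loop} of $\W$ is a 2-cell $\omega:f\To f:n\to1$ in~$\W$. Thus $\W$ is 2-rigid exactly when all its loops are identities.

By Lemma~\ref{lem:products}, composition and products descend to the categories $\T(m,n)/\W(m,n)$. These form a theory $\T/W$, which has the universal property of the quotient. Its algebras are the $\T$-algebras which are \emph{$W$-strict}, in the sense that $A_\omega$ is an identity for each $\omega\in W$, and hence for each $\omega\in\W$. For a pseudomorphism between two such algebras, (P3) gives $\phi_f=\phi_g$ whenever $\W$ contains a 2-cell $f\To g$. Since all the cells of $\T/W$ come from~$\T$, we can therefore regard $\Alg(\T/W)$ as the full sub-2-category of $\Alg(\T)$ on the $W$-strict algebras.

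\section{Relative coherence for algebras}
\label{sec:strict}
Fix a theory~$\T$, a set $W$ of invertible 2-cells, and an algebra~$A$. It is tempting to quotient $A$ by the components of the 2-cells of~$\W$. This identifies too much in general, because distinct terms may evaluate to the same object of~$A$, which creates loops that do not come from the theory. We therefore begin by making the objects of $A$ free.

\subsection{Freeing the objects}
\label{sec:free}
Let $N$ be the free model of $\T_0$ on the set $\ob A$. We write $[a]$ for its generators, $f[\vec a]$ for the result of applying $f$ to generators, and $t\mapsto|t|$ for the evaluation homomorphism $N\to\ob A$. The set $N$ is the filtered colimit of the free models on finite subsets of $\ob A$. This means that every element has the form $f[\vec a]$ for a list $\vec a$ of distinct objects, and that
\begin{equation}
\label{eq:filtered}
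f[\vec a]=g[\vec a]\quad\text{implies}\quad f=g\text{ after enlarging }\vec a.
\end{equation}
Here and below, when a list is enlarged, the cells applied to it are precomposed with the corresponding projection.

\begin{definition}
The algebra $\hat A$ has $N$ as set of objects, and $\hat A(s,t)=A(|s|,|t|)$. The operations act on objects as in~$N$, and on morphisms as in~$A$. The 2-cells act by $\hat A_{\alpha,\vec t}=A_{\alpha,|\vec t|}$.
\end{definition}

\noindent
Evaluation is a strict morphism $\pi:\hat A\to A$ which is fully faithful and surjective on objects, and equations between parallel morphisms of $\hat A$ can be checked after applying~$\pi$. Let $c_t:t\to[\,|t|\,]$ be the isomorphism lying over the identity. We obtain a pseudomorphism $\iota:A\to\hat A$, given by $a\mapsto[a]$, with structure isomorphisms $c_{f[\vec a]}$. It satisfies $\pi\iota=\id$, and is thus an equivalence. The next result is essentially due to Power and Lack~\cite{Pow89,Lac02}, and we include a proof in our setting.

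\begin{proposition}
\label{prop:classifier}
For every algebra~$B$, precomposition with $\iota$ is an isomorphism of categories $\Algs(\T)(\hat A,B)\to\Alg(\T)(A,B)$.
\end{proposition}
\begin{proof}
The functor is fully faithful since $\iota$ is an equivalence. It remains to show that a pseudomorphism $(F,\phi):A\to B$ is $G\iota$ for a unique strict morphism~$G$.

Consider the triples $(a,b,\xi)$, where $a\in A$, $b\in B$ and $\xi:b\to Fa$ is an isomorphism. By (P1) and (P2), they form a model of~$\T_0$, in which $f$ sends a tuple of triples to $(A_f\vec a,B_f\vec b,\phi_{f,\vec a}\circ B_f\vec\xi\,)$. The map $a\mapsto(a,Fa,\id)$ thus extends to a homomorphism $t\mapsto(|t|,Gt,\phi_t)$ defined on~$N$. In other words,
\begin{equation}
\label{eq:phit}
G[a]=Fa,\qquad \phi_{[a]}=\id,\qquad G(f\vec t\,)=B_f(G\vec t\,),\qquad \phi_{f\vec t}=\phi_{f,|\vec t|}\circ B_f(\phi_{\vec t}).
\end{equation}
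For $u:s\to t$ in $\hat A$, we set $Gu=\phi_t^{-1}\circ F\pi u\circ\phi_s$, which defines a functor. Given $\vec u:\vec s\to\vec t$, the last equation of~\eqref{eq:phit} and naturality of $\phi_f$ give
\[
G(\hat A_f\vec u)=B_f(\phi_{\vec t})^{-1}\circ B_f(F\pi\vec u)\circ B_f(\phi_{\vec s})=B_f(G\vec u).
\]
Similarly, for $\alpha:f\To g$, axiom (P3) and naturality of $B_\alpha$ give
\[
G(\hat A_{\alpha,\vec t})=B_g(\phi_{\vec t})^{-1}\circ B_{\alpha,F|\vec t|}\circ B_f(\phi_{\vec t})=B_{\alpha,G\vec t}.
\]
Hence $G$ is a strict morphism. Since $Gc_t=\phi_t$ and $\phi_{f[\vec a]}=\phi_{f,\vec a}$, we have $G\iota=(F,\phi)$.

Conversely, the equation $G\iota=(F,\phi)$ determines a strict morphism $G$ on objects by freeness, and on the morphisms $\iota v$ and~$c_t$. Any $u:s\to t$ equals $c_t^{-1}\circ\iota\pi u\circ c_s$, so that $G$ is unique.
\end{proof}

\subsection{The strictified algebra}
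Let $V_A$ be the set of morphisms of $\hat A$ of the form $\hat A_{\omega,\vec t}$ with $\omega\in\W(n,1)$ and $\vec t\in N^n$. The point of the previous construction is that $V_A$ has no accidental loops.

\begin{lemma}
\label{lem:loops}
The set $V_A$ is a subgroupoid of $\hat A$, which contains all the objects and is stable under the operations. Its loops are exactly the morphisms $\hat A_{\omega,[\vec a]}$, where $\omega$ is a loop of~$\W$ and $\vec a$ is a tuple of objects of~$A$.
\end{lemma}
\begin{proof}
The set $V_A$ contains the identities and is closed under inverses. If $\vec t=\vec g\,[\vec a]$, then $\hat A_{\omega,\vec t}=\hat A_{\omega\circ\vec g,[\vec a]}$, and $\omega\circ\vec g$ lies in~$\W$. Finitely many elements $v_1,\dots,v_k$ of $V_A$ can therefore be written as
\[
v_i=\hat A_{\omega_i,[\vec a]}\qquad\text{with}\qquad\omega_i:f_i\To g_i\text{ in }\W,
\]
for a common list $\vec a$ of distinct objects, which we are free to enlarge. For $h:k\to1$, we then have $\hat A_h(v_1,\dots,v_k)=\hat A_{h\circ\langle\omega_1,\dots,\omega_k\rangle,[\vec a]}$, which proves stability.

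If $v_1$ and $v_2$ are composable, then $g_1[\vec a]=f_2[\vec a]$. By~\eqref{eq:filtered} we may assume $g_1=f_2$, and $v_2\circ v_1$ is the component at $[\vec a]$ of the vertical composite of $\omega_1$ and~$\omega_2$. Likewise, if $v_1$ is an endomorphism then we may assume $f_1=g_1$, so that $\omega_1$ is a loop. Conversely, the components of a loop are endomorphisms.
\end{proof}

We set $LA=\hat A/V_A$. By Lemmas~\ref{lem:products} and~\ref{lem:loops}, the functors $\hat A_f$ and the transformations $\hat A_\alpha$ descend uniquely to $LA$, and by uniqueness they still satisfy the axioms of an algebra. The quotient $q:\hat A\to LA$ is a strict morphism, and $LA$ is $W$-strict by construction. We define $\eta_A$ as the composite pseudomorphism
\[
\begin{tikzcd}
A\ar[r,"\iota"]&\hat A\ar[r,"q"]&LA.
\end{tikzcd}
\]

\begin{theorem}
\label{thm:criterion}
Let $W$ be any set of invertible 2-cells in a theory~$\T$. The inclusion $\Algs(\T/W)\to\Alg(\T)$ has a left 2-adjoint~$L$, with unit~$\eta$. For every algebra~$A$, the functor $\eta_A$ is full and essentially surjective, and it identifies two parallel morphisms exactly when they are related by the congruence $\approx$ generated by
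\[
A_{\omega,\vec a}\approx\id\qquad\text{for $\omega$ a loop of $\W$ and $\vec a$ a tuple of objects.}
\]
Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A_\omega$ is an identity for every loop $\omega$ of~$\W$,
\item $\eta_A$ is an equivalence in $\Alg(\T)$,
\item $A$ is equivalent to a $\T/W$-algebra,
\item there is a faithful pseudomorphism from $A$ to a $\T/W$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B$ be a $W$-strict algebra. A strict morphism $G:\hat A\to B$ sends $\hat A_{\omega,\vec t}$ to $B_{\omega,G\vec t}$, and is thus $V_A$-strict. By Lemma~\ref{lem:products}, such morphisms and the 2-cells between them descend uniquely along~$q$. Together with Proposition~\ref{prop:classifier}, this shows that precomposition with $\eta_A$ is an isomorphism $\Algs(\T/W)(LA,B)\cong\Alg(\T)(A,B)$, which gives the adjunction.

Since $\iota$ is an equivalence, $\eta_A$ is full and essentially surjective by Theorem~\ref{thm:quotient}. By the same theorem, the congruence defined by $q$ on $\hat A$ is generated by the loops of~$V_A$. By Lemma~\ref{lem:loops}, the images of these loops under $\pi$ are exactly the generators of~$\approx$. As $\pi$ is fully faithful, the congruence defined by $q$ is the inverse image of $\approx$ under~$\pi$. The description of $\eta_A$ follows, because $\pi\iota=\id$.

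If (i) holds, then $\approx$ is equality, which proves (ii). The implications from (ii) to (iii), and from (iii) to (iv), are clear. Finally, let $(F,\phi):A\to B$ be as in (iv) and let $\omega:f\To f$ be a loop. Since $B_\omega$ is an identity, (P3) reads $F(A_{\omega,\vec a})\circ\phi_{f,\vec a}=\phi_{f,\vec a}$. As $F$ is faithful, $A_{\omega,\vec a}$ is an identity.
\end{proof}

\subsection{Coherence and rigidity}
We write $\T[n]$ for the representable algebra $\T(n,-)$. Its underlying category is $\T(n,1)$, on which $\T$ acts by composition. We can now settle the conjectures, along with their converses.

\begin{theorem}
\label{thm:conjectures}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\W$ is 2-rigid,
\item \textup{(C3)} every $\T$-algebra is equivalent to a $\T/W$-algebra,
\item \textup{(C4)} the inclusion $\Algs(\T/W)\to\Alg(\T)$ has a left 2-adjoint whose unit consists of equivalences,
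\item the inclusion $\Alg(\T/W)\to\Alg(\T)$ is a biequivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) implies (iii) by Theorem~\ref{thm:criterion}, and (iii) clearly implies (ii). Conditions (ii) and (iv) are equivalent because the inclusion in (iv) is full. Assume (ii), and let $\omega$ be a loop of arity~$n$. By Theorem~\ref{thm:criterion}, it acts as an identity on $\T[n]$. Its component at $(x_1,\dots,x_n)$ is $\omega$ itself, which is thus an identity.
\end{proof}

\begin{remark}
The last argument also answers a question asked in~\cite[Section~2.2]{Mim25} about a subgroupoid $V$ of a category~$C$. Suppose that $[C/V,\Cat]\to[C,\Cat]$ is an equivalence. Each functor $C(x,-)$, with values in discrete categories, is then isomorphic to a $V$-strict one. A loop $v$ at $x$ thus acts trivially on it, and $v=v\circ\id_x=\id_x$. Hence $V$ is rigid and $C\to C/V$ is an equivalence.
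\end{remark}

\subsection{Coherence from critical pairs}
When $W$ is a convergent set of rewriting rules, only a few loops have to be tested. We use the extended term rewriting systems of~\cite[Section~5]{Mim25}, and the following result proved there: if $W$ is terminating and each critical $W$-branching has a confluence diagram which commutes in the presented theory, then $\W$ is 2-rigid.

\begin{corollary}
Let $\T$ be presented by an extended term rewriting system, and let $W$ be a terminating set of its rules. Suppose that each critical $W$-branching is closed by a chosen pair of $W$-rewriting paths, the resulting diagram not being required to commute in~$\T$. A $\T$-algebra is equivalent to a $\T/W$-algebra if and only if the chosen diagrams commute in it.
\end{corollary}
\begin{proof}
Each diagram defines a loop of~$\W$, so that the condition is necessary by Theorem~\ref{thm:criterion}. If it holds, the algebra factors through the theory obtained by adding the diagrams as coherence relations. In that theory, $W$ generates a 2-rigid subtheory. All the loops of $\W$ therefore act as identities, and Theorem~\ref{thm:criterion} applies.
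\end{proof}

\begin{example}
Take for $\T$ the theory of symmetric, or of braided, monoidal categories. For $W=\{\alpha,\lambda,\rho\}$, the subtheory $\W$ is 2-rigid by Mac Lane's theorem, and we recover the usual strictification theorems with their universal property.

In the symmetric case, now take $W=\{\alpha,\lambda,\rho,\gamma\}$, so that $\W$ is not 2-rigid. The loops at a term are the permutations of its variable occurrences which preserve the variables~\cite[Section~6.3]{Mim25}. They are generated by transpositions, each of which is conjugate to some $\gamma_{x,x}\otimes\id$. A symmetric monoidal category is thus equivalent to a commutative monoid in $\Cat$ if and only if $\gamma_{a,a}=\id$ for every object~$a$. This special case is due to Deligne~\cite{Del73} for Picard groupoids, and to Kim~\cite{Kim16} in general.
\end{example}

\section{Coherence for morphisms of theories}
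\label{sec:morphisms}

\subsection{Local equivalences}
A morphism of theories $\Phi:\T\to\U$ induces by precomposition a 2-functor $\Phi^*:\Alg(\U)\to\Alg(\T)$. The general case reduces to that of quotients by a mapping path construction, as in Brown's factorization lemma~\cite{Bro73}. We first record the relevant form of the Yoneda lemma.

\begin{lemma}
\label{lem:yoneda}
Evaluation at $\vec x=(x_1,\dots,x_n)$ is an equivalence $\Alg(\T)(\T[n],A)\to A^n$.
\end{lemma}
\begin{proof}
A tuple $\vec a$ is the image of the strict morphism $f\mapsto A_f\vec a$. A 2-cell $\mu:(F,\phi)\To(G,\psi)$ must satisfy $\mu_f=\psi_{f,\vec x}\circ A_f(\mu_{\vec x})\circ\phi_{f,\vec x}^{-1}$. Conversely, for any $\mu_{\vec x}:F\vec x\to G\vec x$, this formula has the prescribed values at $\vec x$ by (P1), is natural in $f$ by (P3), and defines a 2-cell by (P2) and naturality of $\phi$ and~$\psi$.
\end{proof}

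\begin{theorem}
\label{thm:morphisms}
A morphism of theories $\Phi:\T\to\U$ is a local equivalence if and only if $\Phi^*:\Alg(\U)\to\Alg(\T)$ is a biequivalence.
\end{theorem}
\begin{proof}
Let $\Phi$ be a local equivalence, and suppose first that it is surjective on 1-cells. The 2-cells which it sends to identities are invertible and form a 2-rigid subtheory~$\W$. By Theorem~\ref{thm:quotient}, the induced functors $\T(m,n)/\W(m,n)\to\U(m,n)$ are equivalences and are bijective on objects. Thus $\U\cong\T/\W$, and Theorem~\ref{thm:conjectures} applies.

In general, consider the theory $\M$ whose 1-cells are the triples $(f,u,\kappa)$ with $f$ in~$\T$, $u$ in $\U$ and $\kappa:\Phi f\To u$ invertible. They are composed componentwise, and the projections are $(x_i,x_i,\id)$. The 2-cells $(f,u,\kappa)\To(f',u',\kappa')$ are the 2-cells $\alpha:f\To f'$ of~$\T$. There are morphisms $\Pi_\T:\M\to\T$ and $\Pi_\U:\M\to\U$, which send $\alpha$ respectively to $\alpha$ and to $\kappa'\cdot\Phi\alpha\cdot\kappa^{-1}$. Both are local equivalences and are surjective on 1-cells, so that $\Pi_\T^*$ and $\Pi_\U^*$ are biequivalences. The morphism $\Delta:\T\to\M$ given by $\Delta f=(f,\Phi f,\id)$ satisfies $\Pi_\T\Delta=\id$ and $\Pi_\U\Delta=\Phi$. By the first equation $\Delta^*$ is a biequivalence, and by the second so is $\Phi^*=\Delta^*\Pi_\U^*$.

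Conversely, suppose that $\Phi^*$ is a biequivalence. The functor $\Phi_n:\T(n,1)\to\U(n,1)$ is a strict morphism $\T[n]\to\Phi^*\U[n]$ which preserves~$\vec x$. For a $\U$-algebra~$B$, consider
\[
\Alg(\U)(\U[n],B)\longrightarrow\Alg(\T)(\Phi^*\U[n],\Phi^*B)\xrightarrow{\ -\circ\Phi_n\ }\Alg(\T)(\T[n],\Phi^*B)\longrightarrow B^n.
\]
The first functor is an equivalence by hypothesis. The last one and the composite are equivalences by Lemma~\ref{lem:yoneda}, and therefore so is the middle one. Since every $\T$-algebra is equivalent to some $\Phi^*B$, precomposition with $\Phi_n$ is an equivalence for every target algebra. Hence $\Phi_n$ is an equivalence.
\end{proof}

\subsection{Stricter formulations}
We now show that the weak notions used above cannot be replaced by strict ones. We begin with the variant of (C4) in which both 2-categories have pseudomorphisms as 1-cells and the adjunction is strict.

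\begin{proposition}
\label{prop:literal}
Suppose that $\T/W$ has an algebra with at least two objects. The inclusion $\Alg(\T/W)\to\Alg(\T)$ has a left 2-adjoint whose unit consists of equivalences if and only if every $\T$-algebra is \emph{isomorphic} in $\Alg(\T)$ to a $\T/W$-algebra.
\end{proposition}
\begin{proof}
If the condition holds, the inclusion is full and essentially surjective, and is thus a 2-equivalence. Conversely, take a $\T/W$-algebra with at least two objects and replace all its hom-sets by singletons. We obtain a $\T/W$-algebra~$B$ such that pseudomorphisms $A\to B$ are the same as functions $\ob A\to\ob B$. Precomposition with a unit $A\to A'$ must be bijective on those, so that the unit is bijective on objects. Being an equivalence, it is an isomorphism.
\end{proof}

\noindent
For pseudoalgebras of 2-monads, the analogous condition is studied in~\cite{Bou21}. It fails in the most basic case.

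\begin{example}
\label{ex:monoidal}
Consider the classical monoidal groupoid with set of objects $\Z/2$, in which each object has automorphism group $\Z/2$ and there are no other morphisms. The tensor product is addition, the unitors are trivial, and $\alpha_{x,y,z}=xyz$. Suppose that it is isomorphic to a strict monoidal category, by a strong monoidal functor with constraints $\phi(x,y)\in\Z/2$. The associativity axiom at $(1,1,1)$ gives $\phi(0,1)+\phi(1,0)=1$, whereas the unit axioms give $\phi(0,1)=\phi(1,0)$. By Proposition~\ref{prop:literal}, the strict variant of (C4) is therefore false for the theory of monoidal categories.
\end{example}

In~\cite{Mim25}, a biequivalence is required to have a pseudo-inverse which is a strict 2-functor, and it is asked whether a morphism $\Phi$ has this property exactly when $\Phi^*$ is an equivalence. The answer is negative, even if $\Phi^*$ is required to be a 2-equivalence.

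\begin{example}
Let $\T(n,1)$ have as objects the terms $e^kx_i$, with $k\geq0$. We put a unique 2-cell $e^kx_i\To e^lx_i$ when $k=l$ or $k,l\geq1$, and no other 2-cells. Let $W$ consist of all the 2-cells, and let $\Phi:\T\to\T/W$ be the quotient. The algebras of $\T/W$ are the categories with an idempotent endofunctor.

The theory $\T/W$ has only identity 2-cells, its objects are pairwise non-isomorphic, and the object $1$ has no non-trivial automorphism. A 2-functor $\Psi$ with $\Phi\Psi\simeq\id$ would thus send $e$ to an idempotent of the form $e^k$ with $k\geq1$. There is no such idempotent in~$\T$.

However, $\Phi^*$ is a 2-equivalence, because every $\T$-algebra $A$ is isomorphic to a $W$-strict one. Indeed, Theorem~\ref{thm:conjectures} provides an equivalence $H:A\to(B,e)$ with $e$ idempotent. Split it as $e=ir$ with $ri=\id_C$, and let $C_0$ be a skeleton of~$C$. Choose a functor $i':C_0\to A$ and an isomorphism $\lambda:Hi'\To i|_{C_0}$. The isomorphisms $r\lambda_c:rHi'c\to c$ show that $i'$ is injective on objects. We can thus choose $r':A\to C_0$ and an isomorphism $\rho:r'\To rH$ such that $\rho_{i'c}=(r\lambda_c)^{-1}$. Then $r'i'=\id$, and $e'=i'r'$ is idempotent. The isomorphism $\psi=i\rho\cdot\lambda r':He'\To eH$ satisfies
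\[
e\psi\cdot\psi e'=i\rho\cdot i(r\lambda\cdot\rho i')r'\cdot\lambda r'=\psi,
\]
so that $(H,\psi^{-1})$ is a pseudomorphism $(A,e')\to(B,e)$. Composing it with a pseudo-inverse of the original equivalence, we get a pseudomorphism $(A,e')\to A$ whose underlying functor is isomorphic to the identity. Transporting its structure to the identity functor gives the required isomorphism.
\end{example}

\section{Coherence for non-discrete arities}
\label{sec:arities}
We now allow operations whose input is a diagram, and use the language of 2-monads on~$\Cat$, for which we refer to~\cite{BKP89,Lac02}.

\subsection{Algebras and pseudoalgebras}
We write $\mm$ and $\uu$ for the multiplication and the unit of a 2-monad~$T$. A \emph{pseudoalgebra} is a functor $a:TA\to A$ equipped with isomorphisms $\beta:a\circ Ta\To a\circ\mm_A$ and $\nu:\id\To a\circ\uu_A$ such that
\begin{equation}
\label{eq:pseudoalgebra}
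\beta\mm_{TA}\cdot\beta T^2a=\beta T\mm_A\cdot aT\beta,\qquad
\beta\uu_{TA}\cdot\nu a=\id,\qquad
\beta T\uu_A\cdot aT\nu=\id.
\end{equation}
It is \emph{strict} when $\beta$ and $\nu$ are identities. We say that $T$ \emph{satisfies coherence} when each pseudoalgebra is equivalent to a strict algebra, in the 2-category of pseudoalgebras and pseudomorphisms. A pseudomorphism $(B,b)\to(A,a)$ between strict algebras is a functor $F:B\to A$ with an isomorphism $\phi:a\circ TF\To F\circ b$ such that $\phi\uu_B=\id$ and
\begin{equation}
\label{eq:pseudomorphism}
\phi\,\mm_B=\phi\,Tb\cdot a\,T\phi.
\end{equation}

The analogue of a local equivalence of theories is a morphism of 2-monads whose components are equivalences. Such morphisms produce pseudoalgebras by a standard transfer of structure.

\begin{lemma}
\label{lem:transfer}
Let $q:T\to S$ be a morphism of 2-monads whose components are equivalences. For every strict $T$-algebra $(A,a)$, there is a pseudo $S$-algebra structure on $A$ whose restriction along $q$ is isomorphic to $(A,a)$.
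\end{lemma}
\begin{proof}
Choose $b:SA\to A$ with an isomorphism $b\,q_A\cong a$. Transport along it gives a pseudo $T$-algebra $(A,b\,q_A,\beta',\nu)$ isomorphic to $(A,a)$. Since 2-functors preserve equivalences, the induced functors $q^k_A:T^kA\to S^kA$ are equivalences. The 2-cell $\beta'$ has source $b\circ Sb\circ q^2_A$ and target $b\circ\mm_A\circ q^2_A$, and is thus $\beta q^2_A$ for a unique isomorphism~$\beta$. Whiskering the three equations~\eqref{eq:pseudoalgebra} for $(b,\beta,\nu)$ with $q^3_A$, $q_A$ and $q_A$, respectively, gives those for $(b\,q_A,\beta',\nu)$. They therefore hold, and $(A,b,\beta,\nu)$ is the required pseudoalgebra.
\end{proof}

\subsection{A family of 2-monads}
Fix small categories $J$ and~$P$, and a functor $j:[J,P]\to R$ to a small category. A \emph{$j$-structure} on a category $A$ consists of functors
\[
K_A:[J,A]\to A,\qquad p_A:P\to A,\qquad r_A:R\to A
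\]
such that $r_A\circ j=K_A\circ[J,p_A]$. Morphisms and 2-cells of $j$-structures are the functors and natural transformations which commute strictly with these data. In particular, a 2-cell restricts to the identity on $P$ and~$R$.

Free structures have an explicit description. Let $(J_c)_{c\in\Gamma}$ be the connected components of~$J$. Let $I$ be the smallest set which contains three symbols $\mathsf x$, $\mathsf p$, $\mathsf r$, and which contains every family $(t_c)_{c\in\Gamma}$ of its elements, except for the family constantly equal to~$\mathsf p$. Given a category~$X$, we define by induction
\begin{equation}
\label{eq:free}
Y_{\mathsf x}=X,\qquad Y_{\mathsf p}=P,\qquad Y_{\mathsf r}=R,\qquad Y_{(t_c)}=\prod_{c\in\Gamma}[J_c,Y_{t_c}],
\end{equation}
and we set $T_jX=\coprod_{t\in I}Y_t$.

\begin{lemma}
\label{lem:free}
The category $T_jX$ underlies the free $j$-structure on~$X$. The resulting 2-monad $T_j$ has the $j$-structures as strict algebras, and it is finitary when $J$ is finitely presentable.
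\end{lemma}
\begin{proof}
Since each $J_c$ is connected, $[J,T_jX]$ is the coproduct of the categories $\prod_c[J_c,Y_{t_c}]$ over all families $(t_c)$. For the family constantly equal to $\mathsf p$, this summand is $[J,P]$, on which we define $K$ to be $j:[J,P]\to Y_{\mathsf r}$. On the other summands, $K$ is the coprojection. The functors $p$ and $r$ are also coprojections.

Let $A$ be a $j$-structure. A morphism $h:T_jX\to A$ extending a given functor $X\to A$ must be $p_A$ on $Y_{\mathsf p}$, $r_A$ on $Y_{\mathsf r}$, and $K_A\circ\prod_c[J_c,h|_{Y_{t_c}}]$ on $Y_{(t_c)}$. This defines $h$ by induction. It commutes with $K$ on the summand $[J,P]$ because $r_A\circ j=K_A\circ[J,p_A]$, and on the other summands by definition. Natural transformations extend uniquely in the same way.

A $j$-structure descends uniquely along a split coequalizer, because those are preserved by $[J,-]$, so that Beck's theorem identifies the algebras. Finally, if $J$ is finitely presentable, then $\Gamma$ is finite and each $[J_c,-]$ preserves filtered colimits. By induction, so does each~$Y_t$.
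\end{proof}

Now fix two functors $D,D':J\to P$. Let $R_\cong$ be the category obtained from $[J,P]$ by freely adjoining an isomorphism $\theta:D\to D'$, and let $R_=$ be its quotient by the subgroupoid generated by~$\theta$. We write $T_{D,D'}$ and $S_{D,D'}$ for the 2-monads associated with the canonical functors from $[J,P]$ to $R_\cong$ and to $R_=$, respectively. An algebra of $T_{D,D'}$ is thus a category $A$ with an operation $K_A$ of arity~$J$, a diagram of constants $p_A:P\to A$, and an isomorphism
\[
\theta_A:K_A(p_AD)\to K_A(p_AD').
\]
The algebras of $S_{D,D'}$ are those for which $\theta_A$ is an identity. The functor $R_\cong\to R_=$ induces a morphism of 2-monads $q:T_{D,D'}\to S_{D,D'}$.

\begin{lemma}
\label{lem:pointwise}
If $D\neq D'$, then the components of $q$ are equivalences.
\end{lemma}
\begin{proof}
Since $D$ and $D'$ are distinct objects of $R_\cong$, the subgroupoid generated by $\theta$ consists of $\theta$, $\theta^{-1}$ and the identities, and is rigid. By Theorem~\ref{thm:quotient}, $R_\cong\to R_=$ is an equivalence. Products and the 2-functors $[J_c,-]$ preserve equivalences. By induction, $q_X$ is therefore an equivalence on each summand~\eqref{eq:free}.
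\end{proof}

\subsection{Failure of strictification}
Lemma~\ref{lem:pointwise} says that $\theta$ satisfies the analogue of 2-rigidity. Nevertheless, it cannot always be made into an identity. We write $BG$ for the one-object category associated with a group~$G$.

\begin{theorem}
\label{thm:counterexample}
Let $D,D':J\to P$ be distinct functors which agree on objects. The category $B(\Z/2)$ carries
\begin{enumerate}[label=(\roman*)]
\item a strict $T_{D,D'}$-algebra structure which is not equivalent to the restriction of any strict $S_{D,D'}$-algebra,
\item a pseudo $S_{D,D'}$-algebra structure which is not equivalent to any strict one.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $T=T_{D,D'}$ and $A=B(\Z/2)$. Let $K_A$ and $p_A$ be the constant functors, and let $\theta_A$ be the non-identity morphism. This defines a strict $T$-algebra $(A,a)$.

(i) Suppose that $(F,\phi):(B,b)\to(A,a)$ is a pseudomorphism with $F$ faithful, where $B$ is a strict $T$-algebra in which $\theta_B$ is an identity. We identify $P$ and $R_\cong$ with summands of $TB$ and of $TA$, on which $TF$ acts as the identity.

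We first show that $p_BD=p_BD'$. The restriction of $\phi$ to $P$ is an isomorphism $p_A\To Fp_B$. Since $p_A$ is constant, we have $Fp_Bv=\phi_{z'}\circ\phi_z^{-1}$ for every $v:z\to z'$ in~$P$. Thus $Fp_B$ identifies parallel morphisms, and so does $p_B$ because $F$ is faithful. As $D$ and $D'$ agree on objects, the claim follows.

Next, let $E$ be either $D$ or~$D'$, and write $\tilde E:J\to TB$ for its composite with the inclusion of~$P$. Consider the object $\xi=K(\uu_{TB}\circ\tilde E)$ of $TTB$. The functors $\mm_B$, $Tb$ and $a$ are morphisms of structures, and $T\phi$ is a 2-cell of structures, so that
\[
\mm_B(\xi)=K(\tilde E)=j(E),\qquad
Tb(\xi)=K(\uu_B\circ p_BE),\qquad
(a\,T\phi)_\xi=K_A(\phi\tilde E).
\]
The last morphism is an identity since $K_A$ is constant. Evaluating~\eqref{eq:pseudomorphism} at $\xi$ therefore gives
\[
\phi_{j(E)}=\phi_{K(\uu_B\circ p_BE)}.
\]
By the first step, the right-hand side is the same for $D$ and for~$D'$. Hence $\phi_{j(D)}=\phi_{j(D')}$.

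Finally, naturality of $\phi$ at $\theta:j(D)\to j(D')$ gives
\[
\phi_{j(D')}\circ\theta_A=F(\theta_B)\circ\phi_{j(D)}=\phi_{j(D)}.
\]
Thus $\theta_A$ is an identity, which is a contradiction.

(ii) By Lemmas~\ref{lem:transfer} and~\ref{lem:pointwise}, there is a pseudo $S_{D,D'}$-algebra structure on $A$ whose restriction along $q$ is isomorphic to $(A,a)$. If it were equivalent to a strict algebra, restricting this equivalence along $q$ would contradict~(i).
\end{proof}

\begin{corollary}
There is a finitary 2-monad on $\Cat$ which does not satisfy coherence. Moreover, \textup{(C3)}, \textup{(C4)} and Theorem~\ref{thm:morphisms} do not extend to $\Cat$-enriched Lawvere theories with finitely presentable arities.
\end{corollary}
\begin{proof}
Take $J=\two$, let $P$ consist of two parallel arrows $\sigma$ and $\tau$, and let $D$ and $D'$ pick out these arrows. Then $S_{D,D'}$ is the 2-monad of the structure~\eqref{eq:example}. It is finitary by Lemma~\ref{lem:free}, and Theorem~\ref{thm:counterexample} applies. Under the correspondence between finitary 2-monads and enriched theories~\cite{Pow99}, the hom-categories of the theory are powers of the free algebras on finitely presentable categories. By Lemma~\ref{lem:pointwise}, the quotient $q$ is thus a local equivalence of theories, while (C3) fails by Theorem~\ref{thm:counterexample}(i).
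\end{proof}

\subsection{The admissible arities}
The failure does not depend on the choice of the arity. It occurs for instance when $J$ is the free isomorphism, although this category is equivalent to the terminal one.

\begin{theorem}
\label{thm:arities}
Given a small category~$J$, the 2-monads $S_{D,D'}$ satisfy coherence for all $P$ and all $D,D':J\to P$ if and only if $J$ is discrete.
\end{theorem}
\begin{proof}
If $J$ is discrete, each summand~\eqref{eq:free} is a product of copies of $X$, $P$ and~$R$. The 2-monad then preserves bijective-on-objects functors, and satisfies coherence by Power's theorem~\cite{Pow89}.

Otherwise, let $v:i\to i'$ be a morphism of $J$ which is not an identity. Let $P$ be the pushout of two copies of $J$ along their common set of objects, and let $D,D'$ be the two coprojections, which agree on objects. By Theorem~\ref{thm:counterexample}, it is enough to show that $D\neq D'$. For this, we exhibit two distinct functors from $J$ to sets which agree on objects. The first is $H=J(i,-)\sqcup\{*\}$, where morphisms act trivially on~$*$. The second, $H'$, is obtained by conjugating $H$ by the family of bijections which exchanges $\id_i$ and $*$ in $H(i)$ and fixes all other elements. We have $H(v)(*)=*$ and $H'(v)(*)=v$.
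\end{proof}

One could still hope for an effective condition, in the style of the critical pair criterion, which characterizes the 2-monads satisfying coherence. There is none.

\begin{theorem}
\label{thm:undecidable}
No algorithm decides, given a finite presentation of a 2-monad on $\Cat$ by operations, transformations and equations, whether it satisfies coherence.
\end{theorem}
\begin{proof}
Let $G$ be a finitely presented group with unsolvable word problem, which exists by the Novikov--Boone theorem~\cite[Chapter~12]{Rot95}. Take $J=\two$ and $P=BG$. Given a word~$w$, let $D$ and $D'$ pick out the arrows $w$ and $\id$ of~$P$, and write $S_w=S_{D,D'}$. This 2-monad has a finite presentation which is computable from~$w$. It consists of a constant~$c$, automorphisms of $c$ subject to the relations of~$G$, an operation $K$ of arity~$\two$, and the equation $K(w)=K(\id_c)$.

If $w\neq1$ in~$G$, then $S_w$ does not satisfy coherence, by Theorem~\ref{thm:counterexample}. If $w=1$, the equation is vacuous, and $S_w$ is the free 2-monad on the finitary 2-functor $X\mapsto P\sqcup[\two,X]$. Such free 2-monads are flexible, and every pseudoalgebra for a flexible 2-monad is isomorphic to a strict algebra, see~\cite{BKP89,Lac07}. Thus $S_w$ satisfies coherence if and only if $w=1$.
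\end{proof}

\section{Future works}
For discrete arities, Theorem~\ref{thm:criterion} determines which algebras in $\Cat$ can be strictified. The algebra $LA$ is usually infinite even when $A$ is finite, and we have not addressed the question of when a finite strictification exists, nor the case of algebras in other 2-categories.

For non-discrete arities, Theorem~\ref{thm:undecidable} leaves room only for partial criteria, if those are to be decidable. The obstruction found here arises from two distinct terms which become equal when two morphisms of an algebra coincide. This suggests looking for a sufficient condition in which critical pairs are computed up to identification of parallel 2-cells in the arguments of operations.

\end{document}
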